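\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\def \R {\mathbb{R}}
\def \E {\mathbb{E}}
\def \P {\mathbb{P}}
\def \NN {\mathcal{N}}
\def \LL {\mathcal{L}}
\def \XX {\mathbf{X}}
\def \e {\varepsilon}
\def \d {\delta}
\def \s {\sigma}
\def \S {\Sigma}
\def \hS {\hat \Sigma}

\begin{document}

\title[Partial covariance estimation for log-concave distributions]
{Optimal partial estimation of covariance matrices for log-concave distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
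Fix a symmetric part of a $p \times p$ covariance matrix with at most $m$ entries per row. We show that for every log-concave distribution, $n = O(m + \log^2 p)$ observations suffice for the sample covariance matrix to estimate this part in operator norm. Both terms are necessary. For general subgaussian distributions, in contrast, every estimator may need order $m \log(p/m)$ observations. The result follows from norm bounds for random matrices with dependent entries that use only the Poincar\'e inequality. In particular, for every variance profile, independent exponential entries give the largest expected norm, up to an absolute constant, among all log-concave matrices with centered uncorrelated entries.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a centered random vector in $\R^p$ with covariance matrix $\S$. Given independent copies $X_1,\ldots,X_n$ of $X$, one estimates $\S$ by
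$$
\hS_n = \frac1n \sum_{k=1}^n X_k X_k^T .
$$
For normal distributions, a sample of size proportional to $p$ gives a small relative error in the operator norm $\|\cdot\|$. Kannan, Lov\'asz and Simonovits asked what happens for the uniform distribution on a convex body. Adamczak, Litvak, Pajor and Tomczak-Jaegermann \cite{ALPT1, ALPT2} proved that the answer is the same. Their theorem covers all \emph{log-concave} distributions, that is, those with a density $e^{-V}$ where $V$ is convex.

When $n \ll p$, only a part of $\S$ can be recovered. Levina and Vershynin \cite{LV} describe that part by a fixed symmetric mask $M = (m_{ij})$, and compare the Hadamard (entrywise) products $M \cdot \hS_n$ and $M \cdot \S$. Banding and tapering \cite{BL, CZZ} are special cases. For normal distributions and $0/1$ masks with at most $m$ ones per column, they showed that $n = O(m \log^6 p)$ suffices. They left two problems open: to find the correct dependence on $p$, and to treat other distributions. Chen, Gittens and Tropp \cite{CGT} made progress on both with matrix concentration inequalities, and reduced the normal sample size to $O(m \log^2 p)$.

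In these results the logarithm multiplies $m$. So they do not recover the theorem of \cite{ALPT1}, where $m = p$ and no logarithm appears. This suggests the question we study here: \emph{for which distributions is the sample size proportional to $m$, wherever the entries of the mask are placed?}

We show that the Poincar\'e inequality is sufficient, while subgaussian tails are not. A random vector $X$ has \emph{Poincar\'e constant $K$} if
\begin{equation}\label{poincare}
\Var F(X) \le K\, \E \|\nabla F(X)\|_2^2 \quad \text{for all smooth } F .
\end{equation}
We do not require $K$ to be minimal. Linear functions show that $\|\S\| \le K$, and for normal distributions one can take $K = \|\S\|$. The Kannan--Lov\'asz--Simonovits isoperimetric conjecture has recently been proved, see \cite[Theorem 1.1]{BKL}, \cite{BK} and the references there. It states that, with an absolute constant $C$,
\begin{equation}\label{KLS}
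\text{every log-concave vector has Poincar\'e constant } K = C \|\S\| .
\end{equation}
Our theorems are proved under \eqref{poincare} alone. We use \eqref{KLS} only to apply them to log-concave distributions.

The bounds involve the $\ell_1 \to \ell_r$ operator norms $\|M\|_{1,r}$ for $r = 1, 2, \infty$. Thus $\|M\|_{1,r}$ is the largest $\ell_r$ norm of a column of $M$.

\section{Main results}

The letters $C, C_0, C_1, c$ stand for positive absolute constants; $C$ and $c$ may change from line to line. Spaces of matrices are regarded as Euclidean spaces with the Frobenius norm $\|\cdot\|_F$.

\begin{theorem}[Estimation of Hadamard products]\label{main}
Let $X$ be a centered random vector in $\R^p$ with Poincar\'e constant $K$, and let $M$ be a fixed symmetric $p \times p$ matrix. Then for all $n \ge 1$,
$$
\E \|M \cdot \hS_n - M \cdot \S\|
\le CK \Big( \frac{\|M\|_{1,2} + \|M\|_{1,\infty} \sqrt{\log (2p)}}{\sqrt n} + \frac{R(M)}{n} \Big),
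$$
where
$$
R(M) = \min \big\{ \|M\|_{1,1} + \|M\|_{1,\infty} \log^2 (2p), \ \|M\| + \|M\|_{1,2} \log^2 (2p) \big\}.
$$
\end{theorem}

\begin{corollary}[Partial estimation]\label{partial}
Let $X$ be centered and log-concave. Let $M$ be a fixed symmetric $0/1$ matrix with at most $m$ ones in each column. Then
$$
\E \|M \cdot \hS_n - M \cdot \S\|
\le C \Big( \sqrt{\frac{m + \log (2p)}{n}} + \frac{m + \log^2 (2p)}{n} \Big) \|\S\| .
$$
\end{corollary}

\begin{proof}
Combine Theorem~\ref{main}, \eqref{KLS} and the bounds $\|M\|_{1,r} \le m^{1/r}$.
\end{proof}

Theorem~\ref{main} rests on two results about random matrices. Neither assumes any independence.

\begin{theorem}[Weighted random matrices]\label{weighted}
Let $\xi$ be a centered random symmetric $p \times p$ matrix with Poincar\'e constant $K$. Let $M$ be a fixed symmetric matrix, and let $\mu_1 \ge \cdots \ge \mu_p$ be the ordered $\ell_\infty$ norms of its columns. Then
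$$
\E \|M \cdot \xi\| \le C \sqrt K \Big( \|M\|_{1,2} + \max_i \mu_i \log(2i) \Big).
$$
\end{theorem}

\begin{theorem}[Matrix series]\label{series}
Let $x$ be a centered random vector in $\R^N$ with Poincar\'e constant $K$. For fixed symmetric $d \times d$ matrices $A_1,\ldots,A_N$, put
$$
\s = \Big\| \sum_j A_j^2 \Big\|^{1/2}, \qquad
v = \sup_{\|a\|_2 = 1} \Big\| \sum_j a_j A_j \Big\|_F .
$$
Then
$$
\E \Big\| \sum_j x_j A_j \Big\| \le C \sqrt K \big( \s + v \log^{3/2} (2d) \big).
$$
\end{theorem}

The Poincar\'e inequality in Theorem~\ref{main} cannot be replaced by subgaussian bounds on the marginals, even if one changes the estimator.

\begin{proposition}[Subgaussian distributions]\label{subgaussian}
Let $m \ge 4$ be a power of two, and let $p \ge 2m$ be a multiple of $m$. There is a symmetric $0/1$ matrix $M$, with at most $m$ ones per column, with the following property. For every estimator $\hat A = \hat A(X_1,\ldots,X_n)$ there is a centered distribution such that $\frac12 I \preceq \S \preceq \frac32 I$, $\E e^{\langle X, z\rangle} \le e^{\|z\|_2^2}$ for all $z$, and
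$$
\E \|\hat A - M \cdot \S\| \ge c \sqrt m \, \min\Big\{ 1, \sqrt{\frac{\log(p/m)}{n}} \Big\}.
$$
\end{proposition}

\begin{remark}[Sample size]
By Corollary~\ref{partial}, the expected error is at most $\e \|\S\|$, for $\e \in (0,1)$, once
\begin{equation}\label{size}
n \ge C \e^{-2} \big(m + \log (2p)\big) + C \e^{-1} \log^2 (2p).
\end{equation}
For $m = p$ this is the sample size found in \cite{ALPT1, ALPT2}; those results are not used below.
\end{remark}

\begin{remark}[Optimality for every mask]
Suppose that the $0/1$ mask has a unit diagonal and a column with $m$ ones. Let $X$ have independent symmetric exponential coordinates of variance one. Each entry of $\hS_n - I$ has mean absolute value at least $c/\sqrt n$, so that column makes the expected error at least $c\sqrt{m/n}$. The diagonal makes it at least
$$
\frac1n \E \max_i \Big| \sum_{k=1}^n (X_{ki}^2 - 1) \Big| .
$$
By Jensen's inequality we may keep only the term $k=1$, which gives $c \log^2(2p)/n$. Comparison with independent random signs gives $c \sqrt{\log (2p)/n}$ when $n \ge \log (2p)$. Thus, up to constants, \eqref{size} is necessary for $\hS_n$ for each such mask, and Corollary~\ref{partial} is sharp for all $n \ge m$.
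\end{remark}

\begin{remark}[Exponential entries are extremal]
Theorem~\ref{weighted} can be reversed when the entries of $\xi$ on and above the diagonal are independent symmetric exponentials. One column gives the term $\|M\|_{1,2}$. At least $i/2$ independent entries have weights of size $\mu_i$ or more, which gives the term $\mu_i \log(2i)$. Passing to symmetric dilations, we obtain
$$
\E \|M \cdot \Gamma\| \le C\, \E \|M \cdot \mathcal E\|
$$
for every rectangular $M$ and every log-concave matrix $\Gamma$ with centered, uncorrelated entries of variance one. Here $\mathcal E$ has independent symmetric exponential entries. Lata{\l}a \cite{Lat} proved such a comparison for all norms when the law of $\Gamma$ is invariant under sign changes of the entries. Without that assumption, the comparison with $\mathcal E$ fails for some norms \cite{ALLPT}.
\end{remark}

\begin{remark}[Centering]
Subtracting the sample mean $\bar X$ changes the estimator by $M \cdot (\bar X \bar X^T)$. The vector $\sqrt n \bar X$ has Poincar\'e constant $K$. Apply Theorem~\ref{main} to one copy of it, and use $\|M \cdot \S\| \le K\|M\|$. This shows that the change has expected norm at most $CK R(M)/n$.
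\end{remark}

\begin{remark}[Previous results]
For normal distributions with $\|\S\| = 1$, the bound of \cite{LV} is $C\log^3(2p) (\|M\|_{1,2}/\sqrt n + \|M\|/n)$. In \cite{CGT} the two terms carry the factors $\sqrt{\log p}$ and $\log p \cdot \log(np)$. That paper also treats distributions with four moments, and it gains when $\max_i \S_{ii} \ll \|\S\|$, which our bound does not. An additive logarithm was obtained in \cite{CZZ} for one tapered band. The universality theorems of \cite{BrvH} can remove the logarithm from the leading term for large $n$. However, their error includes $\log p$ times the largest norm of a summand, which is of order at least $m \log p/n$ for block masks.

For independent entries, Theorem~\ref{weighted} is due to Lata{\l}a, van Handel and Youssef \cite{LvHY}, following Bandeira and van Handel \cite{BvH}. Strzelecka \cite{Str} treated independent, identically distributed log-concave rows, with logarithmic losses. In the setting of Theorem~\ref{series}, the results of \cite{ABY, GKS, HT} give $C \sqrt K \s \log (2d)$. For normal $x$, Theorem~\ref{series} is a consequence of the intrinsic freeness theorem of Bandeira, Boedihardjo and van Handel \cite{BBvH}, and the exponent $3/2$ was recently lowered to $1/2$ in \cite{BKNPW}. In our setting, diagonal exponential matrices show that the exponent must be at least $1$. We do not know whether $1$ suffices.
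\end{remark}

\section{Preliminaries}

\subsection{Proof outline}
The Poincar\'e inequality gives only exponential tails, which are too weak for a union bound over a net of the sphere. We instead follow the spectrum of $\theta M \cdot \xi$ as $\theta$ grows from zero. We record $p$ numbers, which measure how strongly the eigenvectors near a fixed barrier load on each column of $M$. While these numbers are bounded, their gradients are small, and the Poincar\'e inequality improves the bound on them. By continuity, the spectrum usually stays inside the barrier. Barriers were used in \cite{BSS}, and for covariance estimation in \cite{SV}. Continuity arguments of this kind are familiar from local laws \cite{EY}. The main new ingredient is the test function of Lemma~\ref{test}.

This proves Theorem~\ref{weighted} in Section~\ref{s: weighted}. In Section~\ref{s: series} we combine the same test function with trace moments to prove Theorem~\ref{series}. In Section~\ref{s: main} we pass to sample covariance matrices.

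\subsection{Concentration}
We use standard facts about \eqref{poincare}, see \cite{Ledoux}. It implies that all moments are finite. A concatenation of independent vectors with Poincar\'e constant $K$ has constant $K$, and an $L$-Lipschitz image has constant $L^2K$. By mollification, \eqref{poincare} extends to locally Lipschitz $F$ when the gradient is replaced by
$$
|\nabla F|(x) = \limsup_{y,z \to x} \frac{|F(y) - F(z)|}{\|y-z\|_2},
$$
provided this grows at most polynomially. For matrix-valued functions we apply the inequality to each entry and sum.

Let $K = 1$ and $r \ge 2$. Applying \eqref{poincare} to $|F - \E F|^{r/2}$ and using H\"older's inequality, one gets $\|F - \E F\|_{L^r} \le r \| \nabla F \|_{L^r}$. Hence for nonnegative functions $F_1,\ldots,F_d$ and $r \ge \max(2, \log d)$,
\begin{equation}\label{max}
\big\| \max_i F_i \big\|_{L^r} \le \max_i \E F_i + Cr \max_i \| \nabla F_i \|_{L^r}.
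\end{equation}
To pass from probabilities to expectations we use Chebyshev's inequality:
\begin{equation}\label{cheb}
\P\{F \le a\} \ge 1/4 \quad \text{implies} \quad \E F \le a + 2 (\Var F)^{1/2}.
\end{equation}
Independence of the observations improves concentration as follows.

\begin{proposition}[Two-level concentration, see \cite{BoL}, Section 3]\label{two level}
Let $X_1,\ldots,X_n$ be independent copies of a vector with Poincar\'e constant $1$. Let $F = F(X_1,\ldots,X_n)$ be $1$-Lipschitz in all the variables together, and $\beta$-Lipschitz in each $X_k$ separately. Then
$$
\P \big\{ F - \E F > C(\sqrt s + \beta s) \big\} \le e^{-s} \quad \text{for all } s \ge 1 .
$$
\end{proposition}

\subsection{Functions of matrices}
Let $f$ be smooth on an open interval $J$. Its divided difference is $f^{[1]}(a,b) = (f(a) - f(b))/(a-b)$, with $f^{[1]}(a,a) = f'(a)$. If $Y = \sum_a a P_a$ is the spectral decomposition of a symmetric matrix with spectrum in $J$, then the derivative of $f(Y)$ in a symmetric direction $A$ is
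\begin{equation}\label{DK}
Df(Y)[A] = \sum_{a,b} f^{[1]}(a,b) P_a A P_b ,
\end{equation}
see \cite[Section V.3]{Bhatia}. In particular, $\|Df(Y)[A]\|_F \le \sup |f'| \, \|A\|_F$.

For a function $\kappa$ on $J \times J$, let $\|\kappa\|_\otimes$ be the infimum of $\int \|\alpha_\tau\|_\infty \|\beta_\tau\|_\infty \, d\tau$ over all representations $\kappa(a,b) = \int \alpha_\tau(a) \beta_\tau(b) \, d\tau$. Here the functions may be complex, and the measure space is arbitrary. This norm is subadditive and submultiplicative.

\begin{lemma}[Sums of derivatives]\label{derivative}
Let $A_1,\ldots,A_N$ be symmetric, and put $S(Q) = \sum_j A_j Q A_j$. Suppose that $f^{[1]}(a,b) = w(a) w(b) \kappa(a,b)$ with $w$ real. Then for every matrix $B$,
$$
\sum_j \| Df(Y)[A_j] B \|_F^2 \le \|\kappa\|_\otimes^2 \, \|S(w(Y)^2)\| \, \|w(Y) B\|_F^2 .
$$
\end{lemma}

\begin{proof}
Write $w$, $\alpha_\tau$, $\beta_\tau$ for these functions evaluated at $Y$. By \eqref{DK}, $Df(Y)[A_j] = \int \alpha_\tau w A_j w \beta_\tau \, d\tau$. For each $\tau$,
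$$
\sum_j \|\alpha_\tau w A_j w \beta_\tau B\|_F^2
\le \|\alpha_\tau\|^2 \, \|S(w^2)\| \, \|\beta_\tau\|^2 \, \|wB\|_F^2 .
$$
Minkowski's inequality completes the proof.
\end{proof}

\subsection{A test function}
We need a function that rises from order $\d$ to order $1$ with bounded slope, and whose divided difference is controlled by the function itself.

\begin{lemma}[Test function]\label{test}
For each $\d \in (0,1]$ there is a smooth even function $h$ on $\R$ such that
\begin{enumerate}
\item $\d/4 \le h \le 4$ and $|h'| \le 8$;
\item $h(a) \le 3\d$ for $|a| \le 1/2$, and $h(a) \ge 1/3$ for $|a| \ge 2$;
\item $h^{[1]}(a,b) = h(a) h(b) \kappa(a,b)$ with $\|\kappa\|_\otimes \le 16/\d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\e = \sqrt \d$ and
$$
u(a) = \frac{a^2-1}{a^2+1}, \quad
g = \frac{\sqrt{u^2 + 4\e} + u}{2}, \quad
\bar g = \frac{\sqrt{u^2 + 4\e} - u}{2}, \quad h = g^2 .
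$$
Then $g \bar g = \e$, $g - \bar g = u$, and $0 < g, \bar g \le 2$. This gives $\d/4 \le h \le 4$. Moreover $\bar g \ge -u \ge 3/5$ for $|a| \le 1/2$, and $g \ge u \ge 3/5$ for $|a| \ge 2$. This gives (2).

Taking divided differences in the identity $g - \e/g = u$, we get
$$
g^{[1]}(a,b) = u^{[1]}(a,b) \frac{g(a) g(b)}{\e + g(a) g(b)}, \qquad
u^{[1]}(a,b) = \frac{2(a+b)}{(1+a^2)(1+b^2)} .
$$
Here $\|u^{[1]}\|_\otimes \le 2$. In particular $|g'| \le 2$, so $|h'| \le 8$. Since $h^{[1]} = (g(a) + g(b)) g^{[1]}$, we have
$$
\d \, \kappa(a,b) = u^{[1]}(a,b) \Big( \frac{\bar g(a)^2}{\bar g(a) + g(b)} + \frac{\bar g(b)^2}{\bar g(b) + g(a)} \Big).
$$
The first fraction equals $\int_0^\infty \bar g(a)^2 e^{-\tau \bar g(a)} e^{-\tau g(b)} \, d\tau$. Its norm $\|\cdot\|_\otimes$ is therefore at most $\int_0^\infty \min(4, \tau^{-2}) \, d\tau = 4$. The same holds for the second fraction, and (3) follows.
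\end{proof}

\section{Proof of Theorem~\ref{weighted}}\label{s: weighted}

\subsection{The barrier argument}
In the next statement the dimension enters only through the fluctuations of $p$ scalar functions.

\begin{proposition}\label{barrier}
Let $\xi$ be a random symmetric $p \times p$ matrix with Poincar\'e constant $1$, which has the same law as $-\xi$. Suppose $t \ge 0$ is such that any $1$-Lipschitz functions $F_1,\ldots,F_p$ satisfy
\begin{equation}\label{t}
\P \big\{ \max_i \big(F_i(\xi) - \E F_i(\xi)\big) > t \big\} \le 1/2 .
\end{equation}
Then for every symmetric $M$,
$$
\P \big\{ \|M \cdot \xi\| \le C (\|M\|_{1,2} + t \|M\|_{1,\infty}) \big\} \ge 1/2 .
$$
\end{proposition}

\begin{proof}
We may assume that $\|M\|_{1,\infty} = 1$, so that $\s := \|M\|_{1,2} \ge 1$. Let $D_i = \diag(m_{i1},\ldots,m_{ip})$. We consider
$$
Y = \theta M \cdot \xi, \qquad 0 \le \theta \le \theta_0 := \frac{c}{\s + t},
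$$
where $c$ is a sufficiently small absolute constant.

\smallskip
\emph{Step 1: the barrier.}
Take $h$ and $\kappa$ from Lemma~\ref{test} with $\d = 1/\s$. On $J = (-3,3)$ define
$$
r(a) = \frac{1}{9 - a^2}, \qquad f = hr, \qquad \tilde f(a) = a f(a).
$$
Thus $f$ is even and $\tilde f$ is odd. Part (2) of the lemma gives
\begin{equation}\label{compare}
r^2 \le 1 + 9 f^2, \qquad f^2 \le \d^2 + 4 \tilde f^2 .
\end{equation}
We have $f^{[1]} = h^{[1]} r(b) + h(a)(a+b) r(a) r(b)$ and $r \ge 1/9$. Hence
\begin{equation}\label{f1}
|f^{[1]}(a,b)| \le C r(a) r(b).
\end{equation}
The divided difference of $a r(a)$ is $(9+ab) r(a) r(b)$. Hence
\begin{equation}\label{f2}
\Big\| \frac{\tilde f^{[1]}(a,b)}{f(a) f(b)} \Big\|_\otimes
= \Big\| \kappa(a,b) \, b \, (9 - a^2) + \frac{9 + ab}{h(b)} \Big\|_\otimes \le C \s .
\end{equation}
When $\|Y\| < 3$, set
$$
\rho_i = \|f(Y) D_i\|_F, \qquad \rho = \max_i \rho_i .
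$$
Otherwise set $\rho = \infty$.

Then $\rho$ is a continuous function of $(\theta, \xi)$ with values in $[0,\infty]$. To see this, let $z$ be a unit eigenvector of $Y$ with eigenvalue $a \ne 0$. It is supported on the indices of the nonzero columns of $M$. So $\sum_i \rho_i^2 \ge f(a)^2 \sum_i \|D_i z\|_2^2 \ge c_M f(a)^2$, where $c_M > 0$ depends only on $M$. Thus $\rho \to \infty$ as $\|Y\| \to 3$.

\smallskip
\emph{Step 2: gradients.}
Fix $\theta$ and suppose $\|Y\| < 3$. By \eqref{compare}, $\|r(Y) D_l\|^2 \le 1 + 9\rho^2$ for every $l$. Moving $\xi$ in a symmetric direction $E$ moves $Y$ in the direction $A = \theta M \cdot E$, whose $l$th column is $\theta D_l E e_l$. By \eqref{DK} and \eqref{f1},
\begin{align*}
\|Df(Y)[A] D_i\|_F
&\le \|Df(Y)[A] \, r(Y)^{-1}\|_F \, \|r(Y) D_i\| \\
&\le C \|r(Y) A\|_F \, \|r(Y) D_i\|
\le C \theta (1 + 9 \rho^2) \|E\|_F .
\end{align*}
Therefore
\begin{equation}\label{grad rho}
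|\nabla \rho_i| \le C\theta \quad \text{and} \quad |\nabla \rho| \le C \theta \qquad \text{on } \{\rho \le 12\}.
\end{equation}
Let $\zeta$ equal $1$ on $[0,8]$, vanish on $[12,\infty]$, and be linear in between. Then $F_i = \zeta(\rho) \rho_i$, extended by zero, is a $C\theta$-Lipschitz function of $\xi$ on the whole space.

\smallskip
\emph{Step 3: expectations.}
Let $(E_j)$ be the orthonormal basis of symmetric matrices formed by $e_i e_i^T$ and $(e_i e_l^T + e_l e_i^T)/\sqrt2$, $i<l$. Put $A_j = \theta M \cdot E_j$. For a unit vector $z$,
$$
\sum_j \|f(Y) A_j z\|_2^2 \le \theta^2 \sum_{i,l} m_{il}^2 z_l^2 \|f(Y) e_i\|_2^2
= \theta^2 \sum_l z_l^2 \rho_l^2 .
$$
Thus $\|S(f(Y)^2)\| \le \theta^2 \rho^2$. Lemma~\ref{derivative} and \eqref{f2} now give
$$
\sum_j \|D\tilde f(Y)[A_j] D_i\|_F^2 \le C \theta^2 \s^2 \rho^4 .
$$
The matrix $V_i = \zeta(\rho) \tilde f(Y) D_i$, extended by zero, is an odd function of $\xi$. So $\E V_i = 0$. Its gradient vanishes on the open set $\{\rho > 12\}$. On the complement we use the last display, \eqref{grad rho}, and $\|\tilde f(Y) D_i\|_F \le 3\rho$. The Poincar\'e inequality yields
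$$
\E \|V_i\|_F^2 \le C \theta^2 \s^2 + C \theta^2 \le 1/2 .
$$
By \eqref{compare}, $F_i^2 \le \d^2 \|D_i\|_F^2 + 4\|V_i\|_F^2 \le 1 + 4 \|V_i\|_F^2$. Hence $\E F_i \le 2$.

\smallskip
\emph{Step 4: continuity.}
By \eqref{t}, with probability at least $1/2$ we have $\max_i F_i \le 2 + C\theta t \le 3$. Since $\max_i F_i = \rho$ whenever $\rho \le 8$, we conclude that
\begin{equation}\label{gap}
\P\{4 < \rho < 8\} \le 1/2 \qquad \text{for all } \theta \le \theta_0 .
\end{equation}
Let $G = \min\{1, (\rho - 4)_+/4\}$. By \eqref{grad rho}, $\Var G \le C\theta^2 \le 1/16$. If $\E G$ were equal to $1/2$, Chebyshev's inequality would give $\P\{0 < G < 1\} \ge 3/4$, contrary to \eqref{gap}. By Step 1 and bounded convergence, $\E G$ is continuous in $\theta$. It vanishes at $\theta = 0$, where $\rho = f(0) \s \le 1$. Therefore $\E G < 1/2$ at $\theta = \theta_0$. As $G = 1$ when $\|Y\| \ge 3$, the proof is complete.
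\end{proof}

\subsection{Removing the dimension}
We now prove Theorem~\ref{weighted}, assuming that $K = 1$. By Jensen's inequality, at the cost of a factor $\sqrt2$ we can replace $\xi$ by $(\xi - \xi')/\sqrt2$, where $\xi'$ is an independent copy. By \eqref{max}, applied to $|F_i - \E F_i|$, condition \eqref{t} holds with $t = C\log(2p)$. Proposition~\ref{barrier} and \eqref{cheb} then bound $\E\|M \cdot \xi\|$. Passing to symmetric dilations, we get
\begin{equation}\label{rect}
\E \|M \cdot \xi\| \le C \big( \|M\|_{1,2} + \|M^T\|_{1,2} + \|M\|_{1,\infty} \log(p_1 + p_2) \big)
\end{equation}
for every $p_1 \times p_2$ matrix $M$ and every centered $p_1 \times p_2$ matrix $\xi$ with Poincar\'e constant $1$.

To finish, we adapt the block decomposition of \cite{LvHY}. After permuting and scaling, we may assume that $\|M\|_{1,2} \le 1$ and $|m_{ij}| \le 1/\log(2i)$ for all $i,j$. Let $N_k = 2^{6^k}$. Define subsets of $\{1,\ldots,p\}$ by $I_0 = \emptyset$ and
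$$
I_{k+1} = I_k \cup \{ j \le N_{k+1} \} \cup \{ j : |m_{ij}| > N_k^{-2} \text{ for some } i \in I_k \}.
$$
Then $|I_{k+1}| \le N_{k+1} + |I_k| (1 + N_k^4)$, so $|I_k| \le 2N_k$ by induction. Put $J_k = I_k \setminus I_{k-1}$, and let $Y_{kl}$ be the $J_k \times J_l$ block of $M \cdot \xi$.

For $l \in \{k, k+1\}$, the block $Y_{kl}$ has sides at most $2N_{k+1}$ and weights at most $C6^{-k}$. Thus $\E \|Y_{kl}\| \le C$ by \eqref{rect}, and $\|Y_{kl}\|$ has standard deviation at most $C 6^{-k}$. These deviations are summable. So the block tridiagonal part of $M \cdot \xi$ has expected norm at most
$$
\E \max_k \|Y_{kk}\| + 2\, \E \max_k \|Y_{k,k+1}\| \le C .
$$

The remainder is $U + U^T$, where $U = B \cdot \xi$ and $B = (b_{ij})$ keeps the blocks of $M$ with $l \ge k+2$. By construction, $|b_{ij}| \le N_k^{-2}$ for $i \in J_k$. For a unit vector $z$, the Poincar\'e inequality gives $\E \|U^T z\|_2^2 \le \sum_{i,j} b_{ij}^2 z_i^2 \le 1$. Hence $\|\E UU^T\| \le 1$. Applying it also to the entries of $UU^T$, and using $\E \xi_{ij}^2 \le 1$, we get
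$$
\E \|UU^T - \E UU^T\|_F^2 \le 4 \sum_{i,i',j} b_{ij}^2 b_{i'j}^2 \le 8 \sum_k |I_k|^2 N_k^{-4} \le C .
$$
So $\E \|U\|^2 \le C$, and Theorem~\ref{weighted} is proved. \qed

\section{Proof of Theorem~\ref{series}}\label{s: series}

\subsection{Trace moments}\label{s: moments}
The following setting will be used twice. Let $x$ have Poincar\'e constant $1$. Let $Y = Y(x)$ be a symmetric $d \times d$ matrix whose entries are polynomials in $x$, and which has the same law as $-Y$. Let $q$ be the smallest odd integer with $q \ge \max(3, \log (2d))$. Take $h$ from Lemma~\ref{test} with $\d = 1/q$. For $\theta \ge 0$ and a random matrix $Q$, write
$$
H = h(\theta Y), \qquad S(Q) = \sum_j (\partial_j Y) Q (\partial_j Y), \qquad
\NN(Q) = \big( \E \|S(Q)\|^q \big)^{1/q}.
$$

\begin{lemma}[Second moments]\label{second}
For every fixed unit vector $z$,
$$
\E \|Hz\|_2^2 \le 9 \d^2 + C \theta^2 \d^{-2} \, \E \big[ \|S(H^2)\| \, \|Hz\|_2^2 \big].
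$$
\end{lemma}

\begin{proof}
The function $\tilde h(a) = h(a) \arctan a$ is odd, and $h^2 \le 9\d^2 + C \tilde h^2$. The formula
$$
\arctan^{[1]}(a,b) = \frac12 \int_\R \int_0^1 e^{-|\tau|} e^{i \tau u a} e^{i \tau (1-u) b} \, du \, d\tau
$$
shows that $\|\arctan^{[1]}\|_\otimes \le 1$. By the product rule and Lemma~\ref{test}, the function $\tilde h^{[1]}(a,b)/(h(a)h(b))$ has norm $\|\cdot\|_\otimes$ at most $C/\d$. Apply the Poincar\'e inequality to the centered vector $\tilde h(\theta Y) z$, and use Lemma~\ref{derivative}.
\end{proof}

The first part of the next lemma is a known form of matrix concentration, see \cite{HT}. The second part removes its factor $q$.

\begin{lemma}[High moments]\label{moments}
If $\NN(I) \le s^2$, then $(\E\|Y\|^{2q})^{1/2q} \le Cqs$. If in addition $\NN(H^2) \le \d^2 s^2$ for some $\theta > 0$, then $\E \|Y\| \le C(s + 1/\theta)$.
\end{lemma}

\begin{proof}
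Let $\lambda_a$ and $u_a$ be the eigenvalues and orthonormal eigenvectors of $Y$. Put $w_{ab} = \sum_j \langle u_a, (\partial_j Y) u_b \rangle^2$ and $\Lambda = (\E \tr Y^{2q})^{1/2q}$. Let $f(\lambda) = \lambda^q$. Since $\E Y^q = 0$, the Poincar\'e inequality and \eqref{DK} give
$$
\Lambda^{2q} \le 2\, \E \sum_{a,b:\, |\lambda_b| \le |\lambda_a|} f^{[1]}(\lambda_a, \lambda_b)^2 \, w_{ab}.
$$
In this sum $|f^{[1]}| \le q |\lambda_a|^{q-1}$, and $\sum_b w_{ab} \le \|S(I)\|$ for each $a$. By H\"older's inequality,
$$
\E \big[ \|S(Q)\| \tr Y^{2q-2} \big] \le d^{1/q} \NN(Q) \Lambda^{2q-2}.
$$
This proves the first claim.

For the second, we distinguish three kinds of terms. If $|\lambda_b| \le |\lambda_a|/2$, then $|f^{[1]}| \le 2|\lambda_a|^{q-1}$. The sum of $w_{ab}$ over those $b$ with $|\lambda_b| \ge 2/\theta$ is at most $9\|S(H^2)\|$. In all other terms $|\lambda_a| \le 4/\theta$. Consequently
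$$
\Lambda^{2q} \le C \big( \NN(I) + q^2 \NN(H^2) \big) \Lambda^{2q-2} + 2 q^2 d \, \NN(I) (4/\theta)^{2q-2}.
$$
Since $(q^2 d)^{1/q} \le C$, it follows that $\Lambda \le C(s + 1/\theta)$.
\end{proof}

\subsection{Closing the estimates}
We now prove Theorem~\ref{series}. As before, we may assume that $K = 1$ and that $x$ has the same law as $-x$. Let $Y = \sum_j x_j A_j$, so the map $S$ is not random and $\NN(I) = \s^2$. Put
$$
s = \s + v q^{3/2}, \qquad \gamma(\theta) = \d^{-2} \|\E H^2\|, \qquad 0 \le \theta \le 1/s .
$$

We first bound the fluctuation of $S(H^2)$. Let $(E_l)$ be an orthonormal basis of the symmetric matrices. Completing it to an orthonormal basis of all matrices, we see that
$$
\sum_l S(E_l)^2 \preceq \sum_{a,b} S(e_a e_b^T) S(e_a e_b^T)^T
= \sum_{j,k} \tr(A_j A_k) A_j A_k \preceq v^2 \sum_j A_j^2 .
$$
The last step holds because the Gram matrix $(\tr A_j A_k)$ has norm $v^2$. The map $x \mapsto H^2$ is $C\theta v$-Lipschitz. So the difference $y$ of two independent copies of $H^2$ has Poincar\'e constant $C \theta^2 v^2$. We apply the first part of Lemma~\ref{moments} to the linear function $S(y)$, after rescaling $y$. With Jensen's inequality this gives
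$$
\big( \E \|S(H^2) - S(\E H^2)\|^q \big)^{1/q} \le C q \theta v^2 \s \le C q v^2 \le C \d^2 s^2 .
$$
Also $\|S(\E H^2)\| \le \s^2 \d^2 \gamma$. Therefore
\begin{equation}\label{N bound}
\NN(H^2) \le C \d^2 s^2 (1 + \gamma).
\end{equation}

For a unit vector $z$, the variable $\|Hz\|_2^2$ is at most $16$ and has mean at most $\d^2 \gamma$. Since $\d^{-1/q} \le C$, its norm in $L^{q/(q-1)}$ is at most $C \d^2 (1+\gamma)$. Lemma~\ref{second}, H\"older's inequality and \eqref{N bound} yield
\begin{equation}\label{bootstrap}
\gamma \le C_0 + C \theta^2 s^2 (1 + \gamma)^2 .
\end{equation}
In particular $\gamma(0) \le C_0$, and the value $\gamma = C_0 + 1$ is impossible for $\theta \le c/s$. As $\gamma$ is continuous, $\gamma(c/s) \le C_0 + 1$. By \eqref{N bound}, the second part of Lemma~\ref{moments} applies with $\theta = c/s$ and with $Cs$ in place of $s$. It gives $\E\|Y\| \le Cs$. \qed

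\section{Proof of Theorem~\ref{main}}\label{s: main}

By scaling we assume that $K = 1$. Let $q$ be the smallest odd integer with $q \ge \max(3, \log(2p))$. Let $\XX$ be the $n \times p$ matrix with rows $X_k$, and let $\XX'$ be an independent copy. Put
$$
W = \XX^T \XX - \XX'^T \XX', \qquad E_n(M) = \E \|M \cdot W\| .
$$
By Jensen's inequality, the quantity in Theorem~\ref{main} is at most $E_n(M)/n$, and $E_n(M)$ is nondecreasing in $n$.

\subsection{Factoring the mask}
The matrix $W$ is not a Lipschitz function of the data. We use one factor of the mask to make it Lipschitz on a large set, and apply Proposition~\ref{barrier} to the other factor.

\begin{lemma}\label{factor}
Let $B$ and $T$ be symmetric matrices with $\|T\|_{1,\infty} \le 1$ and $\|T\|_{1,2} \le u$, where $q \le u \le \sqrt n$. Then
$$
E_n(B \cdot T) \le C \sqrt n \, \|B\|_{1,2} + C (\sqrt{nq} + qu) \|B\|_{1,\infty}.
$$
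\end{lemma}

\begin{proof}
Let $T_i = \diag(t_{i1},\ldots,t_{ip})$. For an $n \times p$ matrix $x$ with rows $x_k$, define
$$
\nu(x) = \max_i \|x T_i\|, \qquad \nu_0(x) = \max_{i,k} \|T_i x_k\|_2 .
$$
Inequality \eqref{rect} gives $\E\|\XX T_i\| \le C(\sqrt n + u + \log(n+p)) \le C \sqrt n$. Also $\E\|T_i X_k\|_2 \le u$. All these functions are $1$-Lipschitz, so by \eqref{max},
\begin{equation}\label{nu}
\|\nu(\XX)\|_{L^2} \le C \sqrt n, \qquad \E \nu_0(\XX) \le C(u + \log n).
\end{equation}
Thus for a suitable $C_1$, the closed convex set
$$
\Omega = \{ x : \nu(x) \le C_1 \sqrt n, \ \nu_0(x) \le C_1 (u + \log n) \}
$$
contains $\XX$ with probability at least $7/8$.

Let $\Phi(x) = T \cdot (x^T x)/(4C_1 \sqrt n)$ and $\beta = (u + \log n)/\sqrt n$. The $i$th row of $T \cdot (y^T x)$ is $(y e_i)^T x T_i$. Hence $\|T \cdot (y^T x)\|_F \le \nu(x) \|y\|_F$. Treating one row of $y$ at a time, we also get the bound $\nu_0(x) \sum_k \|y_k\|_2$. Since $\Omega$ is convex, $\Phi$ is therefore $\frac12$-Lipschitz on $\Omega$ with respect to the norm
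$$
\|y\|_* = \inf \Big\{ \|y'\|_F + \beta \sum_k \|y''_k\|_2 : \ y = y' + y'' \Big\} \le \|y\|_F .
$$
Let $\pi$ be the Euclidean projection onto $\Omega$, and set
$$
\xi = \Phi(\pi \XX) - \Phi(\pi \XX').
$$
This matrix has Poincar\'e constant $1$ and the same law as $-\xi$. It equals $T \cdot W/(4C_1\sqrt n)$ on the event $\{\XX, \XX' \in \Omega\}$, which has probability at least $3/4$.

Let us check \eqref{t}. For a $1$-Lipschitz $F$, the function $F(\Phi(x) - \Phi(x'))$ is $\frac12$-Lipschitz on $\Omega \times \Omega$ for the norm $\|x\|_* + \|x'\|_*$. By McShane's theorem it has an extension $\hat F$ to the whole space with the same constant. This extension satisfies the hypotheses of Proposition~\ref{two level}, for $2n$ observations. So $\hat F - \E \hat F \le C(\sqrt q + \beta q)$ outside an event of probability $e^{-2q} \le 1/(4p)$. The difference $\hat F(\XX,\XX') - F(\xi)$ has variance at most $4$ and vanishes on $\{\XX,\XX' \in \Omega\}$. By \eqref{cheb}, its mean is at most $4$ in absolute value. A union bound now proves \eqref{t} with $t = C(\sqrt q + \beta q)$.

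Considering the cases $\log n \le q$ and $\log n > q$, we see that $q \log n \le q^2 + C\sqrt{nq}$. Hence $\sqrt n \, t \le C(\sqrt{nq} + qu)$. By Proposition~\ref{barrier}, $\|B \cdot T \cdot W\|$ obeys the bound of the lemma with probability at least $1/4$. Its gradient is at most $2\|B\|_{1,\infty} (\nu(\XX) + \nu(\XX'))$. So by \eqref{nu} its variance is at most $Cn\|B\|_{1,\infty}^2$, and \eqref{cheb} completes the proof.
\end{proof}

\subsection{The first bound}
We claim that
\begin{equation}\label{first}
E_n(M) \le C \big( \sqrt n \|M\|_{1,2} + \|M\|_{1,1} + (\sqrt{nq} + q^2) \|M\|_{1,\infty} \big).
\end{equation}
Normalize so that $\|M\|_{1,\infty} = 1$, and write $\s = \|M\|_{1,2}$, $m = \|M\|_{1,1}$. Then $q\s \le q\sqrt m \le m + q^2$. By monotonicity in $n$, it is therefore enough to treat $n \ge q^2$.

Write $M = M' + M''$, where $M'$ keeps the entries of absolute value greater than $\s/q$. There are at most $q^2$ of them in each column. Apply Lemma~\ref{factor} with $B = M'$, with $T$ the indicator of its support, and with $u = q$. This gives $E_n(M') \le C(\sqrt n \s + \sqrt{nq} + q^2)$.

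Factor $M'' = B \cdot T$ by setting $t_{ij}^2 = \min(1, n|m''_{ij}|/m)$, $t_{ij} \ge 0$, and $b_{ij} = m''_{ij}/t_{ij}$, with $0/0 = 0$. Then $\|T\|_{1,2} \le \sqrt n$ and $b_{ij}^2 \le (m''_{ij})^2 + m|m''_{ij}|/n$. So
$$
\|B\|_{1,2} \le \s + \frac{m}{\sqrt n}, \qquad \|B\|_{1,\infty} \le \frac \s q + \sqrt{\frac mn}.
$$
Lemma~\ref{factor} with $u = \sqrt n$ gives $E_n(M'') \le C(\sqrt n \s + m + q\sqrt m)$. This proves \eqref{first}, which is Theorem~\ref{main} with the first expression in $R(M)$. Corollary~\ref{partial} needs nothing more.

\subsection{The second bound}
To replace $\|M\|_{1,1}$ by $\|M\|$, we treat the small entries by the method of Section~\ref{s: series}.

\begin{lemma}[Masks with small entries]\label{small}
If $M$ is symmetric, $\|M\|_{1,2} \le 1$ and $\|M\|_{1,\infty} \le q^{-2}$, then $E_n(M) \le C(\sqrt n + \|M\| + q^2)$.
\end{lemma}

\begin{proof}
By monotonicity, we may assume $n \ge \|M\|^2 + q^4$ and prove that $E_n(M) \le C\sqrt n$. Let $Z$ be the $2n \times p$ matrix obtained by stacking $\XX$ and $\XX'$, with rows $Z_k$. We use the notation of Section~\ref{s: moments} with $x = Z$, $Y = M \cdot W$ and $\theta \le 1/\sqrt n$. As before, $D_i = \diag(m_{i1},\ldots,m_{ip})$.

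Let $\nu = \max_i \|Z D_i\|$, and let $\LL$ be the $2np \times p$ matrix obtained by stacking $ZD_1, \ldots, ZD_p$. The coefficient of $Z_{kj}$ in $\LL$ is $A_{kj} = (Me_j \otimes e_k) e_j^T$. These matrices are mutually orthogonal and have Frobenius norm at most $1$. Moreover, $\sum A_{kj}^T A_{kj} \preceq 2nI$ and $\sum A_{kj} A_{kj}^T = M^2 \otimes I \preceq nI$. Theorem~\ref{series}, applied to the symmetric dilation, gives $\E\|\LL\| \le C\sqrt n$. Inequality \eqref{rect} gives $\E\|ZD_i\| \le C\sqrt n/q^2$. Also $\E\|ZD_i\|_F^2 \le 2n$. So by \eqref{max},
\begin{equation}\label{linear}
\Big\| \, \|\LL\| + q^2 \nu + \max_i \|ZD_i\|_F \Big\|_{L^{8q}} \le C \sqrt n .
\end{equation}

The derivative of $Y$ in $Z_{ki}$ is $\pm(e_i Z_k^T D_i + D_i Z_k e_i^T)$. It follows that for symmetric $Q$ and any vector $z$,
$$
\langle S(Q^2) z, z \rangle \le 2 \sum_i \|Q e_i\|_2^2 \|Z D_i z\|_2^2 + 2 \sum_i z_i^2 \|Z D_i Q\|_F^2 .
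$$
Hence
\begin{equation}\label{S quad}
\|S(Q^2)\| \le 2 \|\LL\|^2 \max_i \|Qe_i\|_2^2 + 2 \max_i \|Z D_i Q\|_F^2 .
\end{equation}
In particular $\NN(I) \le Cn$. To handle $Q = H$, define
$$
a_i = \|He_i\|_2, \qquad b_i = \frac{\|Z D_i H\|_F}{\sqrt n}, \qquad
\gamma(\theta) = \d^{-2} \max_i \E (a_i^2 + b_i^2).
$$
As in Lemma~\ref{factor}, the differential of $Z \mapsto Y$ has norm at most $2\nu$. Thus $|\nabla a_i| \le C\theta\nu$ and $|\nabla b_i| \le C(q^{-2} + \theta \nu^2)/\sqrt n$. By \eqref{linear}, both have $L^{4q}$ norm at most $Cq^{-2}$. Recall that $\d = 1/q$. Then \eqref{max}, followed by \eqref{S quad} and H\"older's inequality, gives
\begin{equation}\label{ab}
\big\| \max_i (a_i + b_i) \big\|_{L^{4q}}^2 \le C\d^2 (1+\gamma), \qquad
\NN(H^2) \le C n \d^2 (1+\gamma).
\end{equation}

Put $\Delta = \d^2 \big(1 + \theta^2 n (1+\gamma)^2\big)$. Lemma~\ref{second} and \eqref{ab} show that $\E a_i^2 \le C\Delta$. To bound $\E b_i^2$, note that $H$ does not change when we permute the rows of $\XX$ or of $\XX'$. Since $h$ is even, $H$ also does not change when we exchange $\XX$ and $\XX'$. So all rows of $\E[Z D_i H]$ are equal, and
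$$
\|\E [Z D_i H]\|_F = \|\E [Z D_i H]\| \le 4\, \E \nu \le C \d \sqrt n .
$$
Apply the Poincar\'e inequality to $H D_i Z^T$, using Lemma~\ref{derivative} with $B = D_i Z^T$ for the derivatives of $H$. We obtain
$$
\E b_i^2 \le C\d^2 + 4\, \E \|H D_i\|_F^2 + C \theta^2 \d^{-2} \, \E \big[ \|S(H^2)\| \, b_i^2 \big] \le C\Delta .
$$
The last step uses \eqref{ab} and $\|HD_i\|_F^2 = \sum_j m_{ij}^2 a_j^2$.

We have shown that $\gamma$ satisfies \eqref{bootstrap} with $s = \sqrt n$. As there, continuity gives $\gamma(c/\sqrt n) \le C$. By \eqref{ab} and Lemma~\ref{moments}, $\E\|Y\| \le C\sqrt n$.
\end{proof}

Finally, let $M$ be an arbitrary symmetric matrix, normalized so that $\|M\|_{1,2} = 1$. Let $M'$ keep the entries of absolute value greater than $q^{-2}$. Then $\|M'\| \le \|M'\|_{1,1} \le q^2$. Apply \eqref{first} to $M'$ and Lemma~\ref{small} to $M - M'$. This gives
$$
E_n(M) \le C \big( \sqrt n + \sqrt{nq} \, \|M\|_{1,\infty} + \|M\| + q^2 \big),
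$$
which is Theorem~\ref{main} with the second expression in $R(M)$. \qed

\section{Proof of Proposition~\ref{subgaussian}}

Let $U$ be a symmetric orthogonal $m \times m$ matrix with entries $\pm 1/\sqrt m$, and let $J$ be the $m \times m$ matrix of ones. Then $M_0 = (J + \sqrt m \, U)/2$ is a $0/1$ matrix, and
$$
\|M_0 \cdot U\| = \tfrac12 \|U + J/\sqrt m\| \ge \tfrac12(\sqrt m - 1) \ge \sqrt m/4 .
$$
Let $M$ be block diagonal with $r = p/m$ copies of $M_0$. Draw independent signs $\eta_1,\ldots,\eta_r$. Given the signs, let $X$ be centered normal with block diagonal covariance, the $l$th block being $I + \eta_l U/2$. Whatever the means of the signs, $X$ satisfies the required bounds on $\S$ and on the Laplace transform.

Let $P_0$ be the law of $X$ when all the signs are symmetric. Let $P_l$ be its law when $\E \eta_l = \alpha$ and the other signs are symmetric. The $r+1$ corresponding matrices $M \cdot \S$ are at mutual distances at least $\alpha \sqrt m/8$. The Kullback--Leibler divergence of $P_l^{\otimes n}$ from $P_0^{\otimes n}$ is at most that of the signs, which is at most $n\alpha^2$. Choose $\alpha = c \min\{1, \sqrt{\log r/n}\}$ and apply Fano's method \cite[Theorem 2.5]{Tsy}. \qed

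\begin{remark}[Decoupling]
For normal distributions, \cite{LV} bounds $\E\|M \cdot \hS_n - M \cdot \S\|$ by $2\,\E\|M \cdot \S_n'\|$, where $\S'_n = \frac1n \sum_k X'_k X_k^T$, and asks whether a version of this holds for other distributions. It does not hold with any absolute constant. Under $P_0$, conditioning on the signs and using Jensen's inequality shows that the first quantity is at least $c\sqrt{m \log r/n}$ for $n \ge \log r$. On the other hand, given the signs, we can add independent normal noise to raise every covariance to $\frac32 I$. This can only increase $\E\|M \cdot \S'_n\|$. Corollary~\ref{partial}, applied in $\R^{2p}$ to the symmetric dilation of $M$, then bounds it by $C\sqrt{(m + \log p)/n}$ for large $n$. The ratio of the two quantities is unbounded as $r = 2^m \to \infty$.
\end{remark}

\end{document}
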